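\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{{}\mathbb E}}
\newcommand{\e}{\epsilon}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\blt}{--\, }

\title{On the size of almost $k$-wise independent sample spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random sample space with $O(k \log n/\e^2)$ points supports, for large $n$, a family of $n$ bits any $k$ of which are $\e$-close to uniform in statistical distance. The known lower bound (\cite{aakmrx,alon}), which has the strength of the linear programming bound for binary codes, is smaller by a factor of $\log(1/\e)$. We remove this factor, and so show that random sample spaces are optimal up to a constant, whenever $k$ is at least a fixed positive power of $\log(1/\e)$.
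\end{abstract}

\section{Introduction}

Random bits $X_1,\ldots,X_n$ are {\it almost $k$-wise independent}, with error $\e$, if the joint distribution of any $k$ of them is within statistical distance $\e$ of uniform. Such bits were constructed on small sample spaces in \cite{nn,aghp}, and they are among the basic tools of derandomization (see e.g., \cite{hh}). Let $m(n,k,\e)$ be the smallest number of points in a sample space which supports them. We are mainly concerned with large $n$. In this case $m(n,k,\e)$ is proportional to $\log n$, and the problem is to find how the coefficient depends on $k$ and $\e$.

The probabilistic method shows that the coefficient is $O(k/\e^2)$. The best lower bound known to us is $\Omega\big(k/(\e^2\log(1/\e))\big)$, see \cite{aakmrx,alon}. The gap comes from coding theory. The lower bound is proved by extracting from the sample space a large family of nearly orthogonal vectors, and $\log(1/\e)$ is the ratio between the linear programming bound of \cite{mrrw} and the Gilbert--Varshamov bound for codes of relative distance $\frac12 - \e$. This gap for codes remains open. The bounds of \cite{mrrw} were recently improved in \cite{openai,ag}, and the asymptotic value of the underlying linear program of \cite{dels} was found in \cite{salmon}, but by \cite{sam} no solution of this program can change the order of magnitude.

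We show that the problem for sample spaces can be solved without solving the problem for codes. For any fixed $A$, if $\e \ge \exp(-k^A)$ and $n$ is large, then
\[
m(n,k,\e) ~=~ \Theta_A\left(\frac{k \log n}{\e^2}\right).
\]
The proof takes the small correlations guaranteed by the positivity argument behind the linear programming bound, and makes many of them occur together on the same $k$ bits. Some lower bound on $k$ is needed for a result of this kind, short of progress on codes. The precise statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and their range is discussed following them.

\subsection{Background, definitions, and notation}
\label{subsec:backg}

Bits take values in $\{-1,1\}$. A {\it sample space} is a finite set $\Omega$ with a probability measure $\mu$, not necessarily uniform. Its {\it size} is $|\Omega|$. For $f:\Omega \to \mathbb R$ we write $\av{f} = \sum_\omega \mu(\omega) f(\omega)$. The symbols $\E$ and $\Pr$ are reserved for the other random choices, such as the choice of indices in $[n] = \{1,\ldots,n\}$. Inequalities between measures, such as $\nu \le D\rho$, are pointwise, and $\|\nu\|_\infty = \max_a \nu(a)$.

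{\it Hoeffding's inequality}. If $S$ is a sum of $T$ independent bits, then each of the events $S - \E S \ge x$ and $S - \E S \le -x$ has probability at most $e^{-x^2/2T}$, for $x \ge 0$.

{\it The function $h$}. Let $h(v) = v^2$ for $|v| \le 1$, and $h(v) = 2|v|-1$ for $|v| > 1$. This function is convex and continuously differentiable, and
\begin{equation}
\label{eq:h}
h(v) = \min\{v^2,1\} + 2(|v|-1)_+, \qquad\qquad h(\theta v) \le \theta h(v) \quad \mbox{for } 0 \le \theta \le 1.
\end{equation}
We also have
\begin{equation}
\label{eq:bregman}
h(v_0+x) - h(v_0) - h'(v_0)x ~\ge~ h(x/2) \qquad \mbox{for } |v_0| \le \tfrac12 \mbox{ and all } x.
\end{equation}
Indeed, $h'' = 2$ within distance $\frac12$ of $v_0$, and $h'' \ge 0$ elsewhere. So the left hand side is at least $x^2$ if $|x| \le \frac12$, and at least $|x| - \frac14$ otherwise.

{\it Majority}. For odd $\tau = 2s+1$, let $\psi_\tau(u)$ be the expected majority of $\tau$ independent bits of mean $u$. This is an odd increasing function, with
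\[
\psi_\tau'(u) = \alpha_\tau (1-u^2)^s, \qquad \alpha_\tau = \tau \binom{2s}{s} 4^{-s}, \qquad \max\left\{1,\sqrt{\tau/2}\right\} \le \alpha_\tau \le \sqrt\tau.
\]
Integrating $1 - su^2 \le (1-u^2)^s \le 1$ gives two estimates, valid for $|u| \le 1$:
\begin{equation}
\label{eq:maj-lower}
\psi_\tau(u)^2 ~\ge~ \tfrac14 \min\{\tau u^2, 1\},
\end{equation}
\begin{equation}
\label{eq:maj-linear}
|\psi_\tau(u) - \alpha_\tau u| ~\le~ \min\left\{\sqrt\tau |u|,\, (\sqrt\tau |u|)^3\right\} ~\le~ h(\sqrt\tau u).
\end{equation}

{\it Central intervals}. Let $S$ be a sum of $T$ independent bits of mean $u$. For $0 \le \theta < T$, the probability of the event $|S| \le \theta$ is largest when $u = 0$. To see this, put $p = \frac{1+u}{2}$ and $q = 1-p$. If the event is not empty, it says that the number of ones is between $a$ and $T-a$, for some $1 \le a \le T/2$. The derivative of its probability in $p$ is $T\binom{T-1}{a-1}(pq)^{a-1}\left(q^{T-2a+1} - p^{T-2a+1}\right)$, which has the sign of $-u$.

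\section{Bounds on the size of sample spaces}
\label{sec:main}

We first recall the two known bounds, and then state our result.

\begin{definition}
\label{dfn:indep}
Let $2 \le k \le n$. Functions $X_1,\ldots,X_n:\Omega \to \{-1,1\}$ are {\it $(k,\e)$-independent} if for all distinct $a_1,\ldots,a_k$ and every $W \subseteq \{-1,1\}^k$,
\[
\Big| \mu\big\{\omega:~(X_{a_1}(\omega),\ldots,X_{a_k}(\omega)) \in W\big\} - 2^{-k}|W| \Big| ~\le~ \e.
\]
We denote by $m(n,k,\e)$ the minimal size of a sample space with $n$ such functions.
\end{definition}

Consequently, if $\phi$ is a function of at most $k$ bits with values in $[-1,1]$, and we substitute distinct variables $X_a$ in it, then $\av{\phi}$ is within $2\e$ of the mean of $\phi$ on uniform bits.

\begin{theorem}[see \cite{aakmrx,alon}]
\label{thm:known}
There is an absolute constant $c>0$ such that for $0 < \e \le 1/200$, $k \ge 2$, and $n$ sufficiently large in terms of $k$ and $\e$,
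\[
\frac{c\, k \ln n}{\e^2 \ln(1/\e)} ~\le~ m(n,k,\e) ~\le~ \left\lceil \frac{2^k + k \ln n}{\e^2} \right\rceil.
\]
The upper bound holds for all $n \ge k$.
\end{theorem}

\blt For the upper bound, take $m$ independent uniform points of $\{-1,1\}^n$. By Hoeffding's inequality and a union bound, Definition~\ref{dfn:indep} fails with probability at most $n^k 2^{2^k} e^{-2m\e^2}$. This is less than $1$ as soon as $m \ge (2^k + k\ln n)/\e^2$.

\blt For the lower bound, which we will not use, consider the products of $\lfloor k/2 \rfloor$ distinct variables. They are unit vectors in $L^2(\mu)$ with inner products at most $2\e$ in absolute value, and the rank bound of \cite{alon} applies to their Gram matrix. In this argument the sample space is tested against one parity at a time.

\subsection{Removing the logarithmic factor}

Our main claim has a parameter $r$, which is the number of majorities multiplied together in the test that we construct.

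\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ for which the following holds. Let $r \ge 2$ be even, let $0 < \e \le 1/200$, and assume that $k \ge Cr$ and $\ln n \ge C^r \ln^2(k/\e)$. Then
\[
m(n,k,\e) ~\ge~ C^{-r} \cdot \frac{k \ln n}{\e^2} \cdot \min\left\{1,~ \frac{(k/r)^{r-1}}{\ln(k/\e)}\right\}.
\]
\end{theorem}

\begin{corollary}
\label{cor:main}
\leavevmode
\begin{enumerate}
\item For every $A > 0$ there are $c_A > 0$ and $k_A$ such that, if $k \ge k_A$, $\exp(-k^A) \le \e \le 1/200$, and $\ln n \ge 2^k/k$, then
\[
c_A \cdot \frac{k \ln n}{\e^2} ~\le~ m(n,k,\e) ~\le~ 3 \cdot \frac{k \ln n}{\e^2}.
\]
\item Let $\e \to 0$, and let $k = k(\e)$ satisfy $k/\ln\ln(1/\e) \to \infty$. Then for $n$ sufficiently large in terms of $k$ and $\e$,
\[
m(n,k,\e) ~\ge~ \frac{k \ln n}{\e^2 \left(\ln(1/\e)\right)^{o(1)}}.
\]
\end{enumerate}
\end{corollary}

{\it Discussion}

\blt In the range of the first claim, the optimal seed length of a generator of $(k,\e)$-independent bits is $\log_2 \log_2 n + \log_2 k + 2\log_2(1/\e) \pm O_A(1)$.

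\blt A lower bound $c k \ln n/\e^2$ for $2^k = o(\ln(1/\e))$ would improve \cite{mrrw} by an unbounded factor for balanced linear codes. This follows from the construction of \cite{nn}. Suppose that a multiset of $m$ points in $\mathbb F_2^N$ has bias at most $\e' = 2^{-k/2}\e$ with respect to each nonzero linear functional. The parity check matrix of a BCH code provides $n = 2^{\Omega(N/k)}$ functionals, any $k$ of which are linearly independent. By Parseval's identity and the Cauchy--Schwarz inequality they are $(k,\e)$-independent on the multiset. The supposed bound would give $m = \Omega\big(N/(2^k \e'^2)\big)$, whereas \cite{mrrw} gives $m = \Omega\big(N/(\e'^2\ln(1/\e'))\big)$. This explains the threshold $\ln\ln(1/\e)$ in the second claim.

\blt We do not determine $m(n,k,\e)$ for all values of the parameters. When $k$ is smaller than every power of $\ln(1/\e)$, an unbounded gap between the bounds remains. When $\ln n$ is much smaller than $2^k/k$, the upper bound is dominated by $2^k/\e^2$, and we do not prove that this term is necessary.

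\blt The proof starts from a version of the moment inequalities of Welch and Sidelnikov (\cite{welch,sid}), which gives many $r$-tuples of variables with a biased product. Each member of the tuple is then replaced, in turn, by the majority of several conditionally independent copies. This kind of copying goes back to the proofs of \cite{kst,erdos} that dense graphs and hypergraphs contain complete multipartite subgraphs.

\blt Finding many biased parities on $k$ bits is not enough in itself. If the bits are all equal to $1$ with probability $\eta$, and are uniform otherwise, then every parity has bias $\eta$, and yet the statistical distance is at most $\eta$. To amplify a bias by majority we need to know that it is spread over the sample space. The first two steps of the proof take care of this. The second of them is a density increment argument, similar in spirit to the passage to a spread set in \cite{km}.

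\section{Proofs}

\subsubsection*{Proof of Corollary~\ref{cor:main}}

Write $L = \ln(k/\e)$. For the first claim, fix an even $r \ge A+2$. We have $L \le \ln k + k^A$. Hence, for large $k$, we have $k \ge Cr$, $(k/r)^{r-1} \ge L$, and $2^k/k \ge C^r L^2$. Theorem~\ref{thm:main} gives the lower bound with $c_A = C^{-r}$, and Theorem~\ref{thm:known} gives the upper bound.

For the second claim we may assume $k \le \ln(1/\e)$, since otherwise the first claim applies with $A=1$. Then $\ln(1/\e) \le L \le 2\ln(1/\e)$, and $x = k/\ln L$ tends to infinity. Let $r$ be the least even integer which is at least $1 + \ln L/\ln x$. Then $r = o(\ln L)$. So eventually $k/r \ge x \ge C$ and $(k/r)^{r-1} \ge L$, while $C^r = L^{o(1)}$. Now apply Theorem~\ref{thm:main}. \qed

\subsubsection*{Proof of Theorem~\ref{thm:main}}

Fix $(k,\e)$-independent functions $X_1,\ldots,X_n$ on a sample space $\Omega$ of size $m$. Put $\ell = \ln n$ and $L = \ln(k/\e)$, and let $t$ be the largest odd integer not exceeding $k/(340r)$. Taking $C$ large, we have
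\[
t \ge \frac{k}{1020\,r}, \qquad k^2 n^{-1/2} \le \e, \qquad \ell \ge 14.
\]
Call a probability distribution $\nu$ on $[n]$ {\it spread} if $\|\nu\|_\infty \le n^{-1/2}$, and let
\[
M_\nu ~=~ \sum_{a} \nu(a) X_a ~:~ \Omega \to [-1,1].
\]
Suppose that $s \le k$ indices are drawn independently from spread distributions, not necessarily the same one. They are distinct except with probability $\binom s2 n^{-1/2} \le \e/2$. So for any $\phi:\{-1,1\}^s \to [-1,1]$, with mean $\phi_0$ on uniform bits,
\begin{equation}
\label{eq:test}
\big| \E \av{\phi(X_{a_1},\ldots,X_{a_s})} - \phi_0 \big| ~\le~ 3\e.
\end{equation}
Note that at a fixed point $\omega$ the bits $X_{a_i}(\omega)$ are independent, and that an index drawn from $\nu$ gives a bit of mean $M_\nu(\omega)$.

There are four steps. In the first we remove a small part of $\Omega$, outside of which every $M_\nu$ is mostly of order at most $t^{-1/2}$. In the second we pass to a distribution on $[n]$ for which the corresponding bound is proportional to the loss of entropy. In the third we find biased products, and in the fourth we amplify them.

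{\it The first step}.

\begin{lemma}
\label{lem:remove}
There is a set $J \subseteq \Omega$ with $\mu(J) \le 4\e$ such that every spread $\nu$ satisfies
\[
\av{\min\{tM_\nu^2,1\}} \le 12\e \qquad \mbox{and} \qquad \av{1_{\Omega \setminus J} \cdot h(\sqrt t M_\nu)} \le 36\e.
\]
\end{lemma}

\begin{proof}
Apply (\ref{eq:test}) to the product of two majorities of $t$ bits each, with all the indices drawn from $\nu$. This gives $\av{\psi_t(M_\nu)^2} \le 3\e$, and the first inequality follows from (\ref{eq:maj-lower}).

Let $i$ range over the nonnegative integers for which $\kappa_i = 2^i/\sqrt t$ is at most $1$, and let $U_i(\nu) = \{\omega:~|M_\nu(\omega)| \ge \kappa_i\}$. For each $i$ choose spread distributions $\nu_{i,1},\ldots,\nu_{i,3^i}$ greedily, so that $\nu_{i,l}$ maximizes the measure of $U_i(\nu) \setminus \bigcup_{l' < l} U_i(\nu_{i,l'})$ among all spread $\nu$. Let $J$ be the union of all the sets $U_i(\nu_{i,l})$. For a given $i$, the $3^i$ successive increments are disjoint subsets of $J$. By the greedy choice, each of them has measure at least $\mu(U_i(\nu) \setminus J)$, for any spread $\nu$. Hence
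\begin{equation}
\label{eq:greedy}
\mu\big(U_i(\nu) \setminus J\big) ~\le~ 3^{-i} \mu(J).
\end{equation}

To bound $\mu(J)$, draw a group of $T_i = \lceil 16(i+2)/\kappa_i^2 \rceil$ indices from each $\nu_{i,l}$, all independently. The total number of indices is at most
\[
17\,t \sum_{i \ge 0} (i+2)(3/4)^i ~=~ 340\,t ~\le~ k.
\]
Let $S_{i,l}$ be the sum of the bits in a group, and let $\phi$ be the indicator of the event that $|S_{i,l}| \le \kappa_i T_i/2$ for all $i$ and $l$. By Hoeffding's inequality,
\[
\phi_0 ~\ge~ 1 - \sum_{i \ge 0} 3^i \cdot 2e^{-2(i+2)} ~\ge~ 0.93.
\]
At any fixed $\omega$ the groups are independent. So, by the remark on central intervals in Section~\ref{subsec:backg}, the expectation of $\phi$ at $\omega$ is at most $\phi_0$. If $\omega \in J$, the bits of some group have mean at least $\kappa_i$ in absolute value, and by Hoeffding's inequality this expectation is at most $e^{-4} < 0.02$. Thus (\ref{eq:test}) gives $0.9\,\mu(J) \le 3\e$, and so $\mu(J) \le 4\e$.

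Finally, $(v-1)_+ \le \sum_{i \ge 0} 2^i\, 1_{\{v \ge 2^i\}}$ for $v \ge 0$. Using this with $v = \sqrt t\, |M_\nu|$, together with (\ref{eq:h}) and (\ref{eq:greedy}), we get
\[
\av{1_{\Omega \setminus J} \cdot h(\sqrt t M_\nu)} ~\le~ 12\e + 2 \cdot 4\e \sum_{i \ge 0} (2/3)^i ~=~ 36\e. \qedhere
\]
\end{proof}

{\it The second step}. Let $\gamma = 144\,\e/\ell$.

\begin{lemma}
\label{lem:regular}
There are spread distributions $\pi$ and $\rho$, and a set $G \subseteq \Omega$, with the following properties. Write $Y_a = (X_a - M_\pi)/2$, and $Y_\nu = \sum_a \nu(a) Y_a$.
\begin{enumerate}
\item $\mu(\Omega \setminus G) \le 52\e$. For all $a$ we have $|Y_a| \le 1$ on $\Omega$ and $|Y_a| \ge \frac14$ on $G$.
\item If $1 \le D \le \frac12 n^{1/4}$ and $\nu \le D\rho$ is a probability distribution, then $\nu$ is spread, and
\[
\av{1_G \cdot h(\sqrt t\, Y_\nu)} ~\le~ \gamma \ln(4D).
\]
\end{enumerate}
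\end{lemma}

\begin{proof}
Let $\Phi(\nu) = \av{1_{\Omega \setminus J} \cdot h(\sqrt t M_\nu)}$. By Lemma~\ref{lem:remove}, $0 \le \Phi \le 36\e$ on the compact set of spread distributions. Let $\pi$ maximize $\Phi(\nu) - \gamma \ln \|\nu\|_\infty$ on this set. Comparison with the uniform distribution gives $\gamma \ln(n\|\pi\|_\infty) \le 36\e$, that is, $\|\pi\|_\infty \le n^{-3/4}$. Therefore, if $1 \le D' \le n^{1/4}$ and $\nu \le D'\pi$, then $\nu$ is spread, and by maximality
\begin{equation}
\label{eq:maximal}
\Phi(\nu) - \Phi(\pi) ~\le~ \gamma \ln D'.
\end{equation}
Let $G = \{\omega \notin J:~\sqrt t\, |M_\pi(\omega)| \le \frac12\}$. By Lemma~\ref{lem:remove}, $\mu(\Omega \setminus G) \le 4\e + 48\e$. Since $|M_\pi| \le \frac12$ on $G$, the first property holds.

For $a \in [n]$ put
\[
f(a) ~=~ \av{1_{\Omega \setminus J} \cdot h'(\sqrt t M_\pi) \cdot \sqrt t\,(X_a - M_\pi)},
\]
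and write $\nu(f) = \sum_a \nu(a) f(a)$. Note that $\pi(f) = 0$. Using (\ref{eq:bregman}) on $G$, and the convexity of $h$ on the rest of $\Omega \setminus J$, we have for every distribution $\nu$
\begin{equation}
\label{eq:tangent}
\Phi(\nu) - \Phi(\pi) ~\ge~ \nu(f) + \av{1_G \cdot h(\sqrt t\, Y_\nu)}.
\end{equation}
It remains to dispose of the linear term. Split $\pi$ at a median of $f$, dividing one atom if necessary. That is, write $\pi = \frac12(\rho + \rho')$, where $\rho$ and $\rho'$ are probability distributions and $f(a) \ge f(a')$ for all $a$ in the support of $\rho$ and $a'$ in the support of $\rho'$. Since $\rho \le 2\pi$, it is spread, and (\ref{eq:maximal}) and (\ref{eq:tangent}) give $\rho(f) \le \gamma \ln 2$. Hence on the support of $\rho$ we have
\[
f ~\ge~ \rho'(f) ~=~ -\rho(f) ~\ge~ -\gamma \ln 2.
\]
Now if $\nu \le D\rho$, then $\nu(f) \ge -\gamma \ln 2$ and $\nu \le 2D\pi$. The second property follows from (\ref{eq:tangent}) and from (\ref{eq:maximal}) with $D' = 2D$.
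\end{proof}

{\it The third step}. Let $a_1,\ldots,a_r$ be drawn independently from $\rho$, and let
\[
B ~=~ \av{1_G \cdot Y_{a_1} Y_{a_2} \cdots Y_{a_r}}.
\]

\begin{lemma}
\label{lem:moment}
Let $1 \le j \le m/2$ be an integer, and let $\eta = \frac{1}{10}\, 4^{-r}\sqrt{j/m}$. There are a sign $\sigma$ and a number $d$, with $4j \le d \le 4j\big(1 + \log_2(1/\eta)\big)$, such that
\[
\Pr\{\sigma B \ge \beta\} ~\ge~ e^{-d}, \qquad \mbox{where} \quad \beta = \tfrac{1}{20}\, 4^{-r} \sqrt{d/m} ~\ge~ \eta.
\]
\end{lemma}

\begin{proof}
Let $w(\omega) = \mu(\omega) 1_G(\omega)$. Expanding the power,
\[
\E B^{2j} ~=~ \sum_{\omega_1,\ldots,\omega_{2j}} w(\omega_1) \cdots w(\omega_{2j}) \left( \E_{a \sim \rho} Y_a(\omega_1) \cdots Y_a(\omega_{2j}) \right)^r.
\]
Since $r$ is even, all the summands are nonnegative. We keep only the sequences in $G$ in which every point appears an even number of times. For these the inner expectation is at least $4^{-2j}$. So, with independent uniform signs $\xi_\omega$,
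\[
\E B^{2j} ~\ge~ 4^{-2jr}\, \E \Big( \sum_{\omega \in \Omega} w(\omega) \xi_\omega \Big)^{2j}.
\]
The last expectation is a convex symmetric function of the vector $w$. Hence it does not increase when each $w(\omega)$ is replaced by the average, which is $\mu(G)/m \ge 1/(2m)$. Counting the sequences in which $j$ distinct points appear twice each,
\[
\E \Big( \sum_{\omega \in \Omega} \xi_\omega \Big)^{2j} ~\ge~ (2j-1)!! \cdot m(m-1)\cdots(m-j+1) ~\ge~ \left(\frac{jm}{2e}\right)^j.
\]
As $2\sqrt{2e} < 5$, we obtain $\E B^{2j} \ge (2\eta)^{2j}$.

It follows that $\Pr\{|B| \ge 2^{\lambda-1}\eta\} \ge 2^{-4j\lambda}$ for some integer $\lambda \ge 1$. Otherwise we would have
\[
\E B^{2j} ~\le~ \eta^{2j} + \sum_{\lambda \ge 1} (2^\lambda \eta)^{2j}\, 2^{-4j\lambda} ~\le~ \tfrac43\, \eta^{2j}.
\]
Since $|B| \le 1$, this $\lambda$ is at most $1 + \log_2(1/\eta)$. Take $d = 4j\lambda$, and choose the more likely sign of $B$ on this event. The claim follows, because $2^{\lambda-1}\eta \ge \sqrt\lambda\, \eta = \beta$ and $2^{-4j\lambda-1} \ge e^{-d}$.
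\end{proof}

We now fix the parameters. We may assume $m \le k\ell/\e^2$, or else there is nothing to prove. Also $m \ge \ell$, since the $X_a$ are $n$ distinct functions from $\Omega$ to $\{-1,1\}$. Let $K$ be a large absolute constant, let $C \ge K^2$, and apply Lemma~\ref{lem:moment} with $j = \lfloor K^{-r}\ell/L \rfloor$. Since $\ell \ge C^r L^2$, we have
\[
\frac{K^r L}{2} ~\le~ \frac{K^{-r}\ell}{2L} ~\le~ j ~\le~ \frac m2.
\]
Moreover $m/j \le 2K^r kL/\e^2 \le 2K^r e^{3L}$. So for large $K$ we have $1 + \log_2(1/\eta) \le K^{r/2}L$. This gives $d \le 4K^{-r/2}\ell$, and also $\ln(2r/\beta) \le 2K^{r/2}L \le 4j \le d$. Thus, for large $K$,
\begin{equation}
\label{eq:d}
3^{r-1} d \le \ell/10 \qquad \mbox{and} \qquad r e^{-d} \le \beta/2.
\end{equation}
Let $\tau$ be the largest odd integer such that $\tau \le t$ and $(3\tau)^{r-1} d \le \ell/10$. It exists by (\ref{eq:d}). If $\tau = t$, then $\tau^{r-1}d \ge 4j\, t^{r-1}$. If $\tau < t$, then $(9\tau)^{r-1} d > \ell/10$, since $\tau + 2 \le 3\tau$. In both cases
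\begin{equation}
\label{eq:tau}
\tau^{r-1} d ~\ge~ K^{-r}\, \ell \cdot \min\left\{1,~ t^{r-1}/L\right\}.
\end{equation}

{\it The fourth step}. We allow signed indices $\pm a$, with $X_{-a} = -X_a$. Given a distribution $\nu$ on $[n]$, define a distribution $\bar\nu$ on signed indices as follows. With probability $\frac12$ take $+a$ with $a \sim \nu$, and with probability $\frac12$ take $-a$ with $a \sim \pi$. Then $\E_{b \sim \bar\nu} X_b = Y_\nu$. Furthermore, $\nu \le D\rho$ implies $\bar\nu \le D\bar\rho$ for $D \ge 1$.

Let $\tau_1 = \cdots = \tau_{r-1} = \tau$ and $\tau_r = t$, and let $d_0 = d$ and $d_i = 3\tau_i d_{i-1}$. Note that $d_{r-1} \le \ell/10$. For $0 \le i \le r$, an {\it $i$-configuration} is a sequence
\[
({\bf b}_1,\ldots,{\bf b}_i,\, a_{i+1},\ldots,a_r),
\]
in which each ${\bf b}_l$ is a list of $\tau_l$ signed indices and each $a_l$ is an index. We associate with it the function
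\[
F_i ~=~ \prod_{l \le i} \Maj\big(X_b:~b \in {\bf b}_l\big) \cdot \prod_{l > i} Y_{a_l}
\]
on $\Omega$, which satisfies $|F_i| \le 1$. Let $Q_i$ be the product distribution on $i$-configurations under which the signed indices have law $\bar\rho$ and the indices $a_l$ have law $\rho$.

We construct nonnegative measures $P_i \le e^{d_i} Q_i$ of total mass at most $1$, and follow the quantities
\[
\beta_i ~=~ \sigma \int \av{1_G \cdot F_i}\, dP_i.
\]
The measure $P_0$ is $Q_0$ conditioned on the event $\sigma B \ge \beta$. By Lemma~\ref{lem:moment}, $P_0 \le e^{d_0} Q_0$ and $\beta_0 \ge \beta$.

Suppose that $P_{i-1}$ is given, where $1 \le i \le r$. Let $z$ stand for all the entries of an $(i-1)$-configuration other than $a_i$. Let $p(z) \le e^{d_{i-1}}$ be the density of the marginal of $z$ under $P_{i-1}$, with respect to its marginal under $Q_{i-1}$. Discard all $z$ with $p(z) < e^{-d}$. This removes mass at most $e^{-d}$. For each remaining $z$, the conditional law $\nu_z$ of $a_i$ satisfies
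\[
\nu_z ~\le~ \frac{e^{d_{i-1}}}{p(z)}\, \rho ~\le~ e^{2d_{i-1}} \rho.
\]
Define $P_i$ by keeping the remaining $z$ with their masses, and replacing $a_i$ with a list ${\bf b}_i$ of $\tau_i$ independent samples from $\bar\nu_z$. Its density with respect to $Q_i$ is at most $e^{(2\tau_i+1)d_{i-1}} \le e^{d_i}$, as required.

Let us compare $\beta_i$ with $\beta_{i-1}$. Conditionally on $z$, the factor $Y_{a_i}$ of $F_{i-1}$ has expectation $Y_{\nu_z}$, and the majority which replaces it in $F_i$ has expectation $\psi_{\tau_i}(Y_{\nu_z})$, at every point of $\Omega$. The other factors are determined by $z$, are the same in both products, and are bounded by $1$. We have $e^{2d_{i-1}} \le n^{1/5} \le \frac12 n^{1/4}$, so Lemma~\ref{lem:regular} applies to $\nu_z$. Together with (\ref{eq:maj-linear}) and (\ref{eq:h}), and since $d_{i-1} \ge 4$, it gives
\[
\av{1_G \cdot \big|\psi_{\tau_i}(Y_{\nu_z}) - \alpha_{\tau_i} Y_{\nu_z}\big|} ~\le~ \sqrt{\tau_i/t}\, \av{1_G \cdot h(\sqrt t\, Y_{\nu_z})} ~\le~ 3\gamma\, d_{i-1} \sqrt{\tau_i/t}.
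\]
Consequently,
\[
\beta_i ~\ge~ \alpha_{\tau_i}\big(\beta_{i-1} - e^{-d}\big) - 3\gamma\, d_{i-1}\sqrt{\tau_i/t}.
\]
We iterate this inequality, recalling that $1 \le \alpha_{\tau_l} \le \sqrt{\tau_l}$. After multiplication by $\alpha_{\tau_{i+1}} \cdots \alpha_{\tau_r}$, the last term becomes at most $3\gamma\, d_{i-1} \tau^{(r-i)/2} \le 3\gamma\, d_{r-1}\, 3^{-(r-i)}$ in absolute value. The sum of these bounds over $i$ is at most $\frac92 \gamma\, d_{r-1} \le 65\e$. So, by (\ref{eq:d}),
\begin{equation}
\label{eq:lower}
\beta_r ~\ge~ \alpha_t \alpha_\tau^{r-1} \big(\beta - re^{-d}\big) - 65\e ~\ge~ \tfrac12\, \alpha_t \alpha_\tau^{r-1} \beta - 65\e.
\end{equation}

On the other hand, $F_r$ is a product of majorities, which involves at most $rt \le k$ of the variables $X_a$. Condition on the first $r-1$ lists. The $t$ indices underlying the last list are then independent, with the spread law $\frac12(\nu_z + \pi)$. Except with probability $tk\,n^{-1/2} \le \e$, they differ from each other and from all the indices in the earlier lists. When this happens, $F_r$ has mean zero on uniform bits, since it changes sign when the variables of the last list are negated. Then $|\av{F_r}| \le 2\e$ by $(k,\e)$-independence. Since $\mu(\Omega \setminus G) \le 52\e$, we conclude that
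\begin{equation}
\label{eq:upper}
\beta_r ~\le~ \e + 2\e + 52\e ~=~ 55\e.
\end{equation}

By (\ref{eq:lower}) and (\ref{eq:upper}), $\alpha_t \alpha_\tau^{r-1}\beta \le 240\e$. We square this inequality, and substitute $\alpha_t^2 \alpha_\tau^{2(r-1)} \ge 2^{-r} t\, \tau^{r-1}$ and $\beta^2 = 16^{-r} d/(400m)$. Using (\ref{eq:tau}), this gives
\[
m ~\ge~ \frac{32^{-r}}{400 \cdot 240^2} \cdot \frac{t\, \tau^{r-1} d}{\e^2} ~\ge~ \frac{(32K)^{-r}}{400 \cdot 240^2} \cdot \frac{t\,\ell}{\e^2} \cdot \min\left\{1,~ \frac{t^{r-1}}{L}\right\}.
\]
Since $t \ge k/(1020\,r)$ and $r \le 2^r$, the theorem follows for a sufficiently large absolute constant $C$. \qed

\begin{thebibliography}{99}

\bibitem{alon} N. Alon, {\it Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. 18 (2009), 3--15.

\bibitem{aakmrx} N. Alon, A. Andoni, T. Kaufman, K. Matulef, R. Rubinfeld, and N. Xie, {\it Testing $k$-wise and almost $k$-wise independence}, Proc. STOC 2007.

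\bibitem{aghp} N. Alon, O. Goldreich, J. H\aa stad, and R. Peralta, {\it Simple constructions of almost $k$-wise independent random variables}, Random Structures Algorithms 3 (1992), 289--304.

\bibitem{ag} O. Alrabiah and V. Guruswami, {\it Binary code rate bounds via classical--quantum channels}, arXiv:2608.09347.

\bibitem{dels} P. Delsarte, {\it An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. 10 (1973).

\bibitem{erdos} P. Erd\H{o}s, {\it On extremal problems of graphs and generalized graphs}, Israel J. Math. 2 (1964), 183--190.

\bibitem{hh} P. Hatami and W. Hoza, {\it Paradigms for unconditional pseudorandom generators}, Found. Trends Theor. Comput. Sci. 16 (2024), 1--210.

\bibitem{km} Z. Kelley and R. Meka, {\it Strong bounds for 3-progressions}, Proc. FOCS 2023.

\bibitem{kst} T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, {\it On a problem of K. Zarankiewicz}, Colloq. Math. 3 (1954), 50--57.

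\bibitem{mrrw} R. J. McEliece, E. R. Rodemich, H. Rumsey, and L. R. Welch, {\it New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities}, IEEE Trans. Inform. Theory 23 (1977), 157--166.

\bibitem{nn} J. Naor and M. Naor, {\it Small-bias probability spaces: efficient constructions and applications}, SIAM J. Comput. 22 (1993), 838--856.

\bibitem{openai} OpenAI, {\it Ten Advances in Mathematics and Theoretical Computer Science}, Chapter 2, 2026.

\bibitem{salmon} A. Salmon, {\it The rate of the Delsarte bound for binary codes and spheres}, arXiv:2610.21263.

\bibitem{sam} A. Samorodnitsky, {\it On the optimum of Delsarte's linear program}, J. Combin. Theory Ser. A 96 (2001), 261--287.

\bibitem{sid} V. M. Sidelnikov, {\it New bounds for densest packing of spheres in $n$-dimensional Euclidean space}, Math. USSR Sbornik 24 (1974), 147--157.

\bibitem{welch} L. R. Welch, {\it Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory 20 (1974), 397--399.

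\end{thebibliography}

\end{document}
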